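\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\End}{\mathcal{E}nd\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Lax matrices of arbitrary type and\\
the Jacobian of every smooth spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
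Beauville, and later Inoue, Konishi and Yamazaki, described the level sets of
two spaces of polynomial Lax matrices over all smooth spectral curves. The two
spaces correspond to two splitting types of vector bundles on $\PP^1$. For an
arbitrary splitting type, Nollau and Larson--Vemulapalli found the dimension of
the level set over a \emph{general} curve. We prove that their formula holds for
each component of the level set over \emph{every} smooth spectral curve, and that
the general level set is irreducible. In particular, the Brill--Noether loci of a
smooth plane curve have dimensions independent of the choice of the curve of given
degree. We also show that its splitting loci are reduced.
\end{abstract}

\maketitle

\section{Introduction}

Mumford \cite{Mum} realized the complement of the theta divisor in a hyperelliptic
Jacobian as a set of $2\times2$ polynomial matrices with a given characteristic
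polynomial. Beauville \cite{Bea} extended this to $r\times r$ matrices $A(x)$ with
entries of degree at most $d$. In his system the level set
\[
 M_P=\{A(x)\mid \det(y-A(x))=P(x,y)\},
\]
taken modulo conjugation, is the complement of the theta divisor in the Jacobian of
the spectral curve $C_P$. This holds whenever $C_P$ is smooth, in which case its
genus is $g=\frac12(r-1)(rd-2)$.

Inoue, Konishi and Yamazaki \cite{IKY} changed the degree bounds in the first row
and column, in order to generalize the even Mumford system of Vanhaecke \cite{Van}.
They proved that, for every smooth $C_P$, the level set modulo the gauge group is
then the complement of the intersection of $r$ translates of the theta divisor.

Both degree conditions have the form
\begin{equation}\label{type}
 \deg A(x)_{ij}\le d+e_i-e_j,\qquad e=(e_1\ge\dots\ge e_r)\in\Z^r,
\end{equation}
with $e=(-1,\dots,-1)$ in \cite{Bea} and $e=(0,-1,\dots,-1)$ in \cite{IKY}. For any
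$e$, the quotient of $M_P$ by the gauge group is the \emph{splitting locus}
$J_P(e)$ of invertible sheaves on $C_P$ whose direct image on $\PP^1$ is
$\bigoplus\cO(e_i)$. In the two cases above this locus is open in the Jacobian. For
$e_1-e_r\ge2$ it is a locus of special divisors, and the question arises whether its
dimension jumps when the curve is special.

We show that it does not. Suppose that $e_i-e_{i+1}\le d$ for all $i$; otherwise
$J_P(e)$ is empty. Then for \emph{every} smooth spectral curve, $J_P(e)$ is a
non-empty local complete intersection of pure dimension
\begin{equation}\label{rho}
 \rho(e)=g-\sum_{i<j}\min\bigl\{d,\ \max(0,e_i-e_j-1)\bigr\},
\end{equation}
and the characteristic polynomial map is flat over the whole space of smooth curves
(Theorem \ref{main}). The locus is reduced if $d=1$, or if $C_P\to\PP^1$ is simply
branched. It is irreducible for general $P$ (Theorem \ref{irred}). The case $d=1$
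is that of plane curves, so we obtain the dimensions of all the Brill--Noether loci
of every smooth plane curve (Corollary \ref{BN}). Examples show that the dimension
formula fails for some singular irreducible curves, and that irreducibility fails
for some smooth curves.

In \S2 we relate the level sets to the Jacobian and treat existence and
irreducibility. In \S3 we prove a transversality statement for subvarieties of a
fixed level set, which is the main step. In \S4 we deduce the theorem and give the
examples. The ground field is $\C$.

\subsection*{Remarks on related works}

The closest earlier results concern general curves. Nollau \cite{Nol} showed that,
for general $P$, the locus $J_P(e)$ is empty or of dimension $\rho(e)$. Larson and
Vemulapalli \cite[Theorems 1.1 and 1.5]{LV} proved that, for general $P$ and $e$ as
above, it is non-empty and smooth of that dimension. They left its irreducibility
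undecided \cite[Remark 1.3]{LV}. They also treat other curves on Hirzebruch
surfaces, and the dimension in positive characteristic; we do not consider these.
See \cite{CM} for determinantal representations of general plane curves, and
\cite[\S4]{Ray} for a recent account of splitting loci. The flatness theorem of
\cite{Ray} concerns the full moduli space of Higgs bundles, in which the splitting
type varies.

Several ingredients of our proof come from elsewhere. The correspondence in \S2.1
is that of \cite{BNR,Bea}. The sheaves in \S2.2 are Hecke transforms of the Hitchin
section, as in \cite{HH}. The two-form in \S3.2 is the loop group cocycle \cite{PS},
and the residue calculation there is in the spirit of Krichever and Phong \cite{KP}.
The idea of bounding a Brill--Noether locus on every curve of a linear system by
means of an isotropic image appears in Bayer's work on K3 surfaces
\cite[\S7]{Bay}. What we add is a way to control the directions lost in passing to
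the image: we move an auxiliary curve $y=f(x)$, and compare the period of the
two-form with the rationality of Chern classes.

\section{Level sets in the Jacobian}

\subsection{Lax matrices of type $e$}

Fix $r\ge2$, $d\ge1$ and $e=(e_1\ge\dots\ge e_r)$. We write $\cO=\cO_{\PP^1}$,
$\cO(k)=\cO(k\cdot\infty)$ and $E=\bigoplus\cO(e_i)$. Let $S_k$ be the space of
polynomials in $x$ of degree at most $k$, and put
\begin{align*}
 R(k)&=\{X\in\Mat_r(\C(x))\mid \deg X_{ij}\le k+e_i-e_j\},\\
 M(k)&=R(k)\cap\Mat_r(\C[x])=H^0(\PP^1,\End E\,(k)),\\
 V&=\{y^r+s_1(x)y^{r-1}+\dots+s_r(x)\mid s_i\in S_{di}\},\\
 G&=\Aut(E)/\C^*.
\end{align*}
The value $X(\infty)$ of an element of $R(k)$ is the matrix of the coefficients of
$x^{k+e_i-e_j}$ at infinity. We shall often use the following facts.
\begin{itemize}
\item $R(k)R(l)\subset R(k+l)$ and $\partial_xR(k)\subset R(k-1)$. If $X\in R(k)$,
then $\deg\tr X\le k$. If moreover $X(\infty)$ is invertible, then
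$X^{-1}\in R(-k)$.
\item The elements of $M(-1)$ are strictly upper triangular.
\item The characteristic polynomial of an element of $M(0)$ does not depend on $x$.
\end{itemize}
The connected group $G$ acts by conjugation on $M(d)$, which is the space
\eqref{type}. Let
\[
 \psi:M(d)\to V,\qquad A\mapsto\det(y-A(x)),
\]
and let $M_P$ be the scheme-theoretic fiber over $P$. Counting coefficients, and
using the Riemann--Roch formula $\dim M(d)-\dim M(-d-2)=r^2(d+1)$, we get
\begin{equation}\label{N}
\begin{split}
 N&:=\dim M(d)-\dim V\\
 &\phantom{:}=\rho(e)+\dim G=(d+2)\tbinom r2+\dim M(-d-2).
\end{split}
\end{equation}

The equation $P=0$ defines the curve $C_P$ in the total space of $\cO(d)$, with a
projection $\pi:C_P\to\PP^1$ of degree $r$. We have
$\pi_*\cO_{C_P}=\bigoplus_{j=0}^{r-1}\cO(-jd)\,y^j$, so $C_P$ is connected. Let
$V_{sm}\subset V$ be the dense open set where $C_P$ is smooth. We call $\pi$
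\emph{simply branched} if every fiber has at least $r-1$ points.

Let $P\in V_{sm}$ and $n=g-1+r+\sum e_i$. Let $\cP$ be a Poincar\'e sheaf on
$C_P\times\Pic^n(C_P)$, and let $\mathrm{pr}$ be the second projection. We give
\[
 J_P(e)=\{L\in\Pic^n(C_P)\mid\pi_*L\cong E\}
\]
its usual scheme structure. It is the locally closed subscheme which is universal
for the property that $R^1\mathrm{pr}_*(\cP\otimes\pi^*\cO(k))$ becomes locally free
of rank $h^1(E(k))$ for all $k$. It depends only on $C_P$ and on the invertible
sheaf $\pi^*\cO(1)$. The following is known; see \cite{BNR,Bea,IKY} and
\cite[\S2]{LV}.

\begin{proposition}\label{torsor}
For $P\in V_{sm}$ there is a principal $G$-bundle $\sigma:M_P\to J_P(e)$, locally
trivial in the Zariski topology.
\end{proposition}

\begin{proof}
Let $S$ be a scheme of finite type and $A\in M_P(S)$. By the Cayley--Hamilton
theorem, letting $y$ act as $A$ makes $E_S$ the direct image of a sheaf $\cL$ on
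$C_P\times S$. This sheaf is flat over $S$ and torsion free of rank one on each
fiber, hence invertible. Conversely, if $\cL$ is invertible, $y$ acts on $\pi_*\cL$
with characteristic polynomial $P$. So $M_P$ classifies pairs
$(\cL,\ E_S\cong\pi_*\cL)$.

Over $J_P(e)$ the sheaves $\mathrm{pr}_*(\cP\otimes\pi^*\cO(-e_i))$ are locally free
and commute with base change. Hence an isomorphism $E\cong\pi_*L$ extends to a
neighborhood of $L$ in $J_P(e)$. Such isomorphisms form a principal
$\Aut(E)$-bundle, and $M_P$ is its quotient by the scalars.
\end{proof}

We note three consequences. The kernel of $d\sigma$ at $A$ is $[M(0),A]$. For
$q=(a,b)\in C_P$ with $a\ne\infty$, the fiber of the universal sheaf $\cL$ at
$(q,A)$ is the cokernel of $A(a)-b$. Finally, $A(a)$ has a cyclic vector for every
$a\in\PP^1$, so its centralizer is the $r$-dimensional algebra $\C[A(a)]$.

\subsection{Existence}

We say that $e$ is \emph{admissible} if the integers $m_i=d-e_i+e_{i+1}$
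$(1\le i<r)$ are non-negative. If $e$ is not admissible, every $A\in M(d)$ is block
triangular, and $M_P$ is empty for $P\in V_{sm}$. From now on $e$ is admissible.

Let $P\in V_{sm}$. Choose $m_1+\dots+m_{r-1}$ distinct points $a\in\C$ over which
$\pi$ is unramified. Choose subsets $D_a\subset\pi^{-1}(a)$ so that exactly $m_i$ of
them have $i$ elements. Let $\mathcal D_P$ be the set of the resulting divisors
$D=\sum_a D_a$.

\begin{lemma}\label{exist}
For $D\in\mathcal D_P$, the sheaf $L_D=\cO_{C_P}(-D)\otimes\pi^*\cO(e_r+(r-1)d)$
belongs to $J_P(e)$.
\end{lemma}

\begin{proof}
Filter $\pi_*\cO_{C_P}(-D)\subset\pi_*\cO_{C_P}$ by the degree in $y$. A polynomial
in $y$ of degree exactly $j-1$ which vanishes on $D_a$ exists if and only if
$|D_a|<j$. Hence the $j$-th graded piece is $\cO(\varepsilon_j)$, where
$\varepsilon_j=-(j-1)d-\sum_{i\ge j}m_i$. We have
$\varepsilon_j-\varepsilon_{j+1}=e_j-e_{j+1}\ge0$. So the filtration splits, and the
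indicated twist has type $e$.
\end{proof}

\subsection{The general level set}

\begin{theorem}\label{irred}
For general $P\in V$, the schemes $M_P$ and $J_P(e)$ are irreducible.
\end{theorem}

\begin{proof}
Monic polynomials of degree $r$ with at most $r-2$ distinct roots form a set of
codimension at least two. Hence $\pi$ is simply branched for general $P$. Its
monodromy group is then transitive and generated by transpositions, so it is the
symmetric group. It follows that the curve which parametrizes the $i$-element subsets
of unramified fibers is irreducible. Thus $\mathcal D_P$, being the image of an open
subset of a product of such curves, is irreducible.

Let $\mathcal R\subset\psi^{-1}(V_{sm})$ be the set of matrices $A$ whose sheaf is
$L_D$ for some $D\in\mathcal D_{\psi(A)}$. It is constructible, since this is a
closed condition on $(A,D)$. By Lemma \ref{exist}, Proposition \ref{torsor} and the
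connectedness of $G$, the set $\mathcal R\cap M_P$ is non-empty and irreducible for
general $P$. In particular $\psi$ is dominant.

Let $V'$ be the normalization of $V$ in the algebraic closure of $\C(V)$ in
$\C(M(d))$. Then $\psi$ factors as $M(d)\to V'\to V$. The first map has irreducible
general fibers, and the second is finite. The image of $\mathcal R$ in $V'$ is
constructible and has exactly one point over a general $P$. It therefore contains a
dense open subset of the irreducible variety $V'$, and so $V'\to V$ has degree one.
\end{proof}

\section{Transversality}

In this section we fix an arbitrary $P\in V_{sm}$ and write $C=C_P$. ``Very
general'' means outside a countable union of proper closed subsets. Our goal is the
following.

\begin{proposition}\label{trans}
Let $Z\subset M_P$ be a smooth irreducible locally closed subvariety on which
$A(\infty)$ is constant. For very general $f\in S_d$ there is a dense open subset
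$Z_f\subset Z$ such that
\[
 T_AZ\cap M(-1)\cdot(A-f)\ \subset\ [M(0),A]\qquad\text{for all }A\in Z_f .
\]
\end{proposition}

\subsection{Tangent spaces}

Let $A\in M_P$. Since $A(a)$ is cyclic for every $a$, the centralizer of $A$ is a
subbundle $\mathcal A=\bigoplus_{j<r}\cO(-jd)A^j$ of $\End E$. The map
$[\,\cdot\,,A]:\End E\,(-d)\to\End E$ has constant rank, and its image $\cT$ is the
orthogonal complement of $\mathcal A$ for the trace form. Thus $\cT$ has rank
$r^2-r$ and degree $-d\binom r2$, and $\cT(d)\cong\End E/\mathcal A\cong\cT^*$. Put
\[
 T(k)=H^0(\PP^1,\cT(k))=\{\xi\in M(k)\mid\tr(A^j\xi)=0\text{ for all }j\ge0\}.
\]
The coefficients of $\tr A,\dots,\tr A^r$ are coordinates on $V$, so $T(d)$ is the
Zariski tangent space of $M_P$ at $A$. We also put
\[
 K_i=T(-i)/[M(-d-i),A]\qquad(i=1,2).
\]
The map $[\,\cdot\,,A]$ is injective on $M(-1)$, because the field $\C(x)[A]$
contains no non-zero nilpotent. Serre duality gives $h^1(\cT(d))=\dim T(-2)$, and
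$\chi(\cT(d))=(d+2)\binom r2$. By \eqref{N} we obtain
\begin{equation}\label{tangent}
 \dim T(d)=N+\dim K_2 .
\end{equation}

\subsection{Closed two-forms}

Let $\Delta\in\C[x]$ have degree $rd$ and simple roots $x_1,\dots,x_{rd}$, and set
\[
 M^\Delta=\{B\in M(d)\mid\det B=\Delta\}.
\]
For $B\in M^\Delta$, the matrix $B(x_p)$ has rank $r-1$, and $B^{-1}\in R(-d)$ has
simple poles at the $x_p$ and no other finite pole. The group $U=1+M(-1)$, which is
an affine space, acts on $M^\Delta$ by left multiplication.

Let $W$ be a smooth variety with a morphism $B:W\to M^\Delta$. We write $\delta$ for
the exterior derivative on $W$, and a prime for $\partial_x$. Let $\ell_p$ be the
line bundle $\ker B(x_p)$ on $W$. Define holomorphic two-forms on $W$ by
\[
 \gamma_p=\Res_{x=x_p}\tr(\vartheta\wedge\vartheta')\,dx,\qquad
 \vartheta=B^{-1}\delta B .
\]
They are compatible with pull-back.

\begin{lemma}\label{chern}
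The form $-\frac12\gamma_p$ is the curvature of a connection on $\ell_p$. Moreover
$\ell_p$ is isomorphic to the cokernel of $B(x_p)$.
\end{lemma}

\begin{proof}
Put $t=x-x_p$, $\tau=\mathrm{diag}(t,1,\dots,1)$ and
$\epsilon=\mathrm{diag}(1,0,\dots,0)$. Locally on $W$, choose a frame $\kappa$ of
$\ell_p$ and an invertible matrix $\Psi$, independent of $x$, with first column
$\kappa$. Then $\Phi=B\Psi\tau^{-1}$ is polynomial in $x$ and invertible at $x_p$.
The first column of $\Phi(x_p)$ is $B'(x_p)\kappa$, and the others span the image of
$B(x_p)$. So $B'(x_p)$ maps the kernel of $B(x_p)$ isomorphically to its cokernel.

Let $\alpha=\Phi^{-1}\delta\Phi$, $\hat\alpha=\tau^{-1}\alpha\tau$ and
$\beta=\Psi^{-1}\delta\Psi$. Then
\[
 \vartheta=\Psi(\hat\alpha-\beta)\Psi^{-1},\qquad
 \hat\alpha'=\tau^{-1}\bigl(\alpha'+t^{-1}[\alpha,\epsilon]\bigr)\tau .
\]
The term $\tr(\beta\wedge\hat\alpha')$ is a derivative in $x$ and has no residue.
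Since $\delta\alpha=-\alpha\wedge\alpha$, we get
\[
 \gamma_p=\tr(\alpha\wedge[\alpha,\epsilon])\big|_{x_p}
 =2(\alpha\wedge\alpha)_{11}\big|_{x_p}=-2\,\delta\bigl(\alpha_{11}|_{x_p}\bigr).
\]
Now $\alpha_{11}|_{x_p}=w\,\delta(B'(x_p)\kappa)$, where $w$ is the row vector with
$wB(x_p)=0$ and $wB'(x_p)\kappa=1$. This one-form depends only on $\kappa$. It
changes by $\delta c/c$ when $\kappa$ is multiplied by a unit $c$, so it is a
connection form for $\ell_p$.
\end{proof}

For $f\in S_d$ and $A\in M_P$, the determinant of $A-f$ is
$\Delta_f=(-1)^rP(x,f(x))$, which does not depend on $A$.

\begin{lemma}\label{indep}
For very general $f$, the polynomial $\Delta_f$ has $rd$ simple roots, and they are
linearly independent over $\Q$.
\end{lemma}

\begin{proof}
The functions $1,x,\dots,x^d,y$ embed $C$ in $\PP^{d+1}$ as an irreducible
non-degenerate curve of degree $rd$, and a general hyperplane has the equation
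$y=f(x)$. Such a hyperplane is transversal to $C$ and misses $\pi^{-1}(\infty)$, so
$\Delta_f$ has $rd$ simple roots. The monodromy group of the general hyperplane
section of an irreducible non-degenerate curve is the full symmetric group
\cite[Ch.~III, \S1]{ACGH}. Hence the variety of tuples $(f,x_1,\dots,x_{rd})$, with
the roots ordered, is irreducible.

It suffices to show that no non-trivial relation $\sum n_px_p=0$ with $n_p\in\Z$
holds identically on this variety. If one did, applying transpositions would show
that all $n_p$ are equal, so that $\sum x_p=0$ identically. Write $f=\sum f_ix^i$,
and let $P_\infty$ be the characteristic polynomial of $A(\infty)$. The first two
coefficients of $P(x,f(x))$ are $P_\infty(f_d)$ and
$\frac{dP_\infty}{dy}(f_d)f_{d-1}+c(f_d)$, for some polynomial $c$. So $\sum x_p$
depends non-trivially on $f_{d-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{isotropic}
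Let $Z$ be as in Proposition \ref{trans}, and suppose that $\Delta_f$ has $rd$
simple roots. For the morphism $U\times Z\to M^{\Delta_f}$, $(u,A)\mapsto u(A-f)$,
we have $\sum_px_p\gamma_p=0$.
\end{lemma}

\begin{proof}
The form $\vartheta$ is invariant under left translation by $U$, so we may work at
$(1,A)$. Put $B=A-f$. Take tangent vectors $(\xi_i,v_i)$, $i=1,2$. Then
$\xi_i\in M(-1)$, and $v_i\in T(d-1)$ because $A(\infty)$ is constant on $Z$. The
value of $\gamma_p$ on this pair is $\Res_{x_p}F\,dx$, where
\[
 F=\tr(\vartheta_1\vartheta_2'-\vartheta_2\vartheta_1'),\qquad
 \vartheta_i=B^{-1}(\xi_iB+v_i)\in R(-1).
\]
Since $\deg F\le-3$, we have $\sum_p\Res_{x_p}xF\,dx=0$. It remains to prove
\begin{equation}\label{goal}
 \sum_p\Res_{x_p}(x-x_p)F\,dx=0 .
\end{equation}

The map $[\,\cdot\,,A]:\End E\,(-1)\to\cT(d-1)$ is surjective. So we can write
$v_i=Y_iB-BY_i$ with rational matrices $Y_i$. We may take them regular at any one
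given finite point, or else in $R(-1)$. Consider the rational function
\[
 H=\tr\bigl(B^{-1}(v_1Y_2-v_2Y_1-\xi_1v_2+\xi_2v_1)\bigr).
\]
It is independent of the choice of the $Y_i$. Indeed, they are unique modulo the
field $\C(x)[A]$, which contains $B^{-1}$ and is orthogonal to $v_1$ and $v_2$.
Hence $H$ has no finite pole other than the $x_p$, and $\deg H\le-2$. This gives
$\sum_p\Res_{x_p}H\,dx=0$.

Now fix $p$ and take the $Y_i$ regular at $x_p$. Put $X_i=\xi_i+Y_i$ and
$\hat X_i=B^{-1}X_iB$, so that $\vartheta_i=\hat X_i-Y_i$. Put
$H_p=\tr(\hat X_1Y_2-\hat X_2Y_1)$. From $v_i=Y_iB-BY_i$ we get
\[
 H_p=H+\tr(\xi_1Y_2-\xi_2Y_1),
\]
so $H_p$ and $H$ have the same residue at $x_p$. Expanding $F$ gives
\[
 F-H_p'=\tr(\hat X_1\hat X_2'-\hat X_2\hat X_1')+\tr(Y_1Y_2'-Y_2Y_1')
 -2\tr(\hat X_1Y_2'-\hat X_2Y_1').
\]
The right side has at most a simple pole at $x_p$, because
\[
 \tr(\hat X_i\hat X_j')=\tr\bigl(X_iX_j'+X_i[X_j,B'B^{-1}]\bigr).
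\]
Therefore
\[
 \Res_{x_p}(x-x_p)F\,dx=\Res_{x_p}(x-x_p)H_p'\,dx=-\Res_{x_p}H\,dx .
\]
Summing over $p$ proves \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{trans}}

\emph{Step 1: the choice of $f$.}
Fix a smooth projective compactification $\bar Z$ of $Z$. Let
$\Gamma\subset\Pic(\bar Z)$ be the group generated by the prime divisors contained in
$\bar Z\setminus Z$. It is countable. A rational map from a smooth variety to an
abelian variety is a morphism, so $\sigma|_Z$ extends to
$\bar\sigma:\bar Z\to\Pic^n(C)$. Consider the abelian subvariety
\[
 Q=\bar\sigma^*\Pic^0(\Pic^n(C))\subset\Pic^0(\bar Z).
\]
On $C\times Z$, the sheaf $\cL$ differs from the pull-back of $\cP$ by an invertible
sheaf from $Z$. Extending the latter to $\bar Z$, we extend $\cL$ to
$C\times\bar Z$. Let $\lambda(q)\in\Pic(\bar Z)$ be its restriction to
$\{q\}\times\bar Z$. By the autoduality of the Jacobian, the differences
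$\lambda(q)-\lambda(q')$ generate $Q$.

Let $Q'\subset\Pic^0(\bar Z)$ be an abelian subvariety which does not contain $Q$,
and let $m\ge1$ and $\gamma\in\Gamma$. The closed set
$\{q\in C\mid m\lambda(q)\in\gamma+Q'\}$ is finite, since otherwise it is all of $C$
and $Q=mQ\subset Q'$. There are only countably many triples $(Q',m,\gamma)$. Let
$\Sigma\subset C$ be the countable union of the corresponding finite sets.

We take $f$ as in Lemma \ref{indep} and such that none of the points
$q_p=(x_p,f(x_p))$ lies in $\Sigma$. A very general $f$ has these properties.

\emph{Step 2: vanishing of Chern classes.}
Let $\Lambda\subset M^{\Delta_f}$ be the closure of $U\cdot(Z-f)$, with its reduced
structure. It is irreducible and stable under $U$, and so is its smooth locus
$\Lambda^0$. Hence
\[
 Z_f=\{A\in Z\mid A-f\in\Lambda^0\}
\]
is a dense open subset of $Z$. Let $W\to\Lambda$ be a projective resolution of
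singularities which is an isomorphism over $\Lambda^0$, and let $\bar W$ be a smooth
projective compactification of $W$.

The morphism $U\times Z\to\Lambda$ is dominant, hence a submersion at a general
point. By Lemma \ref{isotropic}, the form $\sum x_p\gamma_p$ vanishes on a non-empty
open subset of $W$, and thus on $W$. Lemma \ref{chern} gives
$\sum x_pc_1(\ell_p)=0$ in $H^2(W,\C)$. The Chern classes are rational, while the
$x_p$ are linearly independent over $\Q$. Therefore
\[
 c_1(\ell_p)=0\quad\text{in }H^2(W,\Q)\quad\text{for every }p .
\]
The kernel of $H^2(\bar W,\Q)\to H^2(W,\Q)$ is spanned by the classes of the
boundary divisors. So, for some $m\ge1$, the bundle $\ell_1^{\otimes m}$ extends to
an element of $\Pic^0(\bar W)$. This element is the pull-back of some
$\mathcal N\in\Pic^0(\Alb\bar W)$ by the Albanese map.

\emph{Step 3: comparison with the Jacobian.}
Since $W\to\Lambda$ is proper, the lift of $A\mapsto A-f$ to $W$ extends from $Z_f$
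to an open set $Z_1\subset Z$ whose complement in $Z$ has codimension at least two.
Its composite with the Albanese map extends to a morphism
$\varphi:\bar Z\to\Alb\bar W$. By Lemma \ref{chern}, the pull-back of $\ell_1$ to
$Z_1$ is the cokernel of $A(x_1)-f(x_1)$, which is $\lambda(q_1)|_{Z_1}$. Thus
$m\lambda(q_1)-\varphi^*\mathcal N$ is trivial on $Z_1$. Every prime divisor of
$\bar Z$ disjoint from $Z_1$ lies in $\bar Z\setminus Z$, so
\[
 m\lambda(q_1)\in\Gamma+\varphi^*\Pic^0(\Alb\bar W).
\]
As $q_1\notin\Sigma$, we conclude that $Q\subset\varphi^*\Pic^0(\Alb\bar W)$. Passing
to Lie algebras in $H^1(\bar Z,\cO_{\bar Z})$ and taking complex conjugates, we obtain
\begin{equation}\label{forms}
 \bar\sigma^*H^0(\Pic^n(C),\Omega^1)\subset\varphi^*H^0(\Alb\bar W,\Omega^1).
\end{equation}

Now let $A\in Z_f$ and $v\in T_AZ\cap M(-1)\cdot(A-f)$. As a tangent vector of
$\Lambda^0$ at $A-f$, the vector $v$ is tangent to the orbit
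$U\cdot(A-f)\subset\Lambda^0$. This orbit is an affine space, so the Albanese map is
constant on it. Hence $d\varphi(v)=0$. By \eqref{forms} we have $d\sigma(v)=0$, which
means $v\in[M(0),A]$.
\qed

\section{Level sets over all smooth curves}

\subsection{Two injectivity lemmas}

In this subsection $P\in V_{sm}$ and $A\in M_P$ are arbitrary, except that $\pi$ is
assumed to be unramified over $\infty$. We use repeatedly that a nilpotent matrix
which commutes with a matrix with distinct eigenvalues is zero.

\begin{lemma}\label{K2K1}
\begin{enumerate}
\item The inclusion $T(-2)\subset T(-1)$ induces an injection $\iota:K_2\to K_1$.
\item If $a\in\C$ and $\pi^{-1}(a)$ has at least $r-1$ points, multiplication by
$x-a$ induces an injection $K_2\to K_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1: Suppose that $\xi\in T(-2)$ equals $[\eta,A]$ with $\eta\in M(-d-1)$. Then the
nilpotent matrix $\eta(\infty)$ commutes with $A(\infty)$. So it vanishes, and
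$\eta\in M(-d-2)$.

2: Suppose that $(x-a)\xi=[\eta,A]$ with $\eta\in M(-d-1)$. Then $\eta(a)$ is a
nilpotent element of $\C[A(a)]\cong\C[y]/P(a,y)$, and it suffices to show that it is
zero. This is clear if $\pi$ is unramified over $a$. Otherwise let $b$ be the double
root of $P(a,y)$. The nilpotent elements are the scalar multiples of
$P(a,y)/(y-b)$, whose value at $A(a)$ is the adjugate of $b-A(a)$. So
$\eta(a)=c\cdot\mathrm{adj}(b-A(a))$ with $c\in\C$. The polynomial $\tr(\eta A')$
has degree at most $-2$, hence is zero. Evaluating it at $a$ gives
$c\,\partial_xP(a,b)=0$. Since $C_P$ is smooth and $\partial_yP(a,b)=0$, we get
$c=0$.
\end{proof}

\begin{lemma}\label{K1T}
For general $f\in S_d$, the following map is injective:
\[
 K_1\to T(d)/[M(0),A],\qquad\xi\mapsto\xi(A-f).
\]
\end{lemma}

\begin{proof}
For $(s,f)\in\C\oplus S_d$, the map $\xi\mapsto\xi(sA-f)$ is well defined, because
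$[\eta,A](sA-f)=[\eta(sA-f),A]$. It depends linearly on $(s,f)$, and injectivity is
an open condition. So it is enough to find one $f$ for which $\xi\mapsto f\xi$ is
injective.

For a point $b\in\C$ over which $\pi$ is unramified, set
\[
 \mathfrak a_b=\{X\in M(0)\mid[X(\infty),A(\infty)]=0,\ [X(b),A(b)]=0\}.
\]
For $X\in\mathfrak a_b$, let $\chi_1(X),\dots,\chi_r(X)$ be the eigenvalues of
$X(\infty)$ on the eigenlines of $A(\infty)$. Let $\chi_q(X)$, $q\in\pi^{-1}(b)$, be
those of $X(b)$ on the eigenlines of $A(b)$. The matrices $X(b)$ and $X(\infty)$
have the same characteristic polynomial, and $\mathfrak a_b$ is not a finite union
of proper subspaces. So each linear form $\chi_q$ equals some $\chi_i$ on
$\mathfrak a_b$. The $r$ constructible sets
$\{q\mid\chi_q=\chi_i\text{ on }\mathfrak a_{\pi(q)}\}$ thus cover a dense open
subset of the irreducible curve $C_P$, and one of them has finite complement. Hence
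we can choose $b$ so that every $X\in\mathfrak a_b$ has only one eigenvalue.

Let $f$ have $d$ distinct roots, one of which is $b$ and none of which is a branch
point. Suppose that $f\xi=[X,A]$ with $\xi\in T(-1)$ and $X\in M(0)$. Since
$f\xi\in M(d-1)$, the matrix $X$ commutes with $A$ at $\infty$, as well as at the
roots of $f$. In particular $X\in\mathfrak a_b$, so $X-c$ is nilpotent for some
$c\in\C$. Then $X-c$ vanishes at all these $d+1$ points. Thus $X-c=f\eta$ with
$\eta\in M(-d-1)$, and $\xi=[\eta,A]$.
\end{proof}

\subsection{Dimension and reducedness}

We can now prove the main result.

\begin{theorem}\label{main}
Let $r\ge2$, $d\ge1$, and let $e\in\Z^r$ satisfy $0\le e_i-e_{i+1}\le d$ for all $i$.
\begin{enumerate}
\item For every $P\in V_{sm}$, the level set $M_P$ is a non-empty complete
intersection in $M(d)$, and $M_P/G\cong J_P(e)$ is a local complete intersection of
pure dimension $\rho(e)$. The morphism $\psi:\psi^{-1}(V_{sm})\to V_{sm}$ is flat and
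surjective.
\item If $P\in V_{sm}$, and either $d=1$ or $\pi$ is simply branched, then $M_P$ and
$J_P(e)$ are reduced.
\item For general $P$, both are smooth and irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
1: The level set is non-empty by Lemma \ref{exist}. After a projective change of the
coordinate $x$, we may assume that $\pi$ is unramified over $\infty$. Let
$\mathcal Z$ be an irreducible component of $M_P$, with its reduced structure. It is
stable under $G$. Since $M_P$ is defined by $\dim V$ equations,
$\dim\mathcal Z\ge N$.

Choose a smooth dense open subset of $\mathcal Z$ which meets no other component, and
on which the map $A\mapsto A(\infty)$ has constant rank. Let $Z$ be a connected
component of a non-empty fiber of this map on that open set. Then $Z$ is smooth, and
\begin{equation}\label{slice}
 T_AZ=T_A\mathcal Z\cap M(d-1)\qquad(A\in Z).
\end{equation}
The pairs $(A,f)\in Z\times S_d$ for which the map of Lemma \ref{K1T} is injective
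form a constructible set. It is dense in each $\{A\}\times S_d$, so it contains a
dense open subset of $Z\times S_d$. We can therefore choose such a pair with $f$ as
in Proposition \ref{trans} and $A\in Z_f$.

For this pair consider the map
\[
 K_1\to T(d)/T_A\mathcal Z,\qquad\xi\mapsto\xi(A-f).
\]
It is well defined, as $[M(0),A]\subset T_A\mathcal Z$. We claim that it is
injective. If $\xi\in T(-1)$ and $\xi(A-f)\in T_A\mathcal Z$, then
$\xi(A-f)\in T_AZ$ by \eqref{slice}. So $\xi(A-f)\in[M(0),A]$ by Proposition
\ref{trans}, and $\xi$ is zero in $K_1$ by the choice of $(A,f)$. This proves the
claim. Together with \eqref{tangent} and Lemma \ref{K2K1}(1), it gives
\begin{equation}\label{chain}
 N\le\dim\mathcal Z\le N+\dim K_2-\dim K_1\le N .
\end{equation}
Hence $M_P$ is a complete intersection of pure dimension $N$. The assertion on
$J_P(e)$ follows from Proposition \ref{torsor} and \eqref{N}. Finally, a morphism of
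smooth varieties is flat if the dimension of each fiber is the difference of their
dimensions.

2: Suppose that $\pi$ is simply branched, and keep $\mathcal Z$ and $A$ as above. By
\eqref{chain}, $\iota:K_2\to K_1$ is bijective. Let $\mu:K_2\to K_1$ be
multiplication by $x$. By Lemma \ref{K2K1}(2), $\mu-a\iota$ is injective for all
$a\in\C$. So the endomorphism $\iota^{-1}\mu$ of $K_2$ has no eigenvalue, and
$K_2=0$. By \eqref{tangent}, $M_P$ is smooth at $A$. Thus $M_P$ is generically reduced
along each component. Being a complete intersection, it is reduced, and so is
$J_P(e)$.

If $d=1$, then $C_P$ is a smooth plane curve of degree $r$, the map $\pi$ is the
projection from a point outside it, and $\pi^*\cO(1)$ is the hyperplane bundle. So
the scheme $J_P(e)$ does not depend on the center of projection. A general center
lies on no bitangent or inflectional tangent, and gives a simply branched
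projection. Hence $J_P(e)$ is reduced, and so is $M_P$.

3: This is Theorem \ref{irred}, together with generic smoothness as in \cite{LV}.
\end{proof}

Put $W^k_n(C)=\{L\in\Pic^n(C)\mid h^0(C,L)\ge k+1\}$.

\begin{corollary}\label{BN}
For every $P\in V_{sm}$, the dimension of $W^k_n(C_P)$ is the maximum of $\rho(e)$
over the admissible $e$ such that
\[
 \sum_i(e_i+1)=n-g+1,\qquad\sum_i\max(0,e_i+1)\ge k+1 .
\]
The locus is empty if there is no such $e$. In particular, all smooth plane curves
of degree $r$ have the same $\dim W^k_n$. It is given by this rule with $d=1$ and
$\rho(e)=\binom{r-1}2-\#\{(i,j)\mid e_i-e_j\ge2\}$.
\end{corollary}

\begin{proof}
The set $W^k_n(C_P)$ is the union of the finitely many $J_P(e)$ in question. Every
smooth plane curve is a spectral curve with $d=1$, by projection from a point
outside it.
\end{proof}

\subsection{Examples}

The case of $e_1-e_r\le1$: these are exactly the types with $\rho(e)=g$. They
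include the types of \cite{Bea} and \cite{IKY}, and $J_P(e)$ is open in the Jacobian.
For the other types $J_P(e)$ has positive codimension, so it cannot be tangent to
all the linear flows of the Jacobian. Theorem \ref{main} thus extends the
description of the level sets in those papers; it makes no assertion of complete
integrability.

A reducible level set over a smooth curve: take $r=4$, $d=2$, $e=(0,-2,-3,-5)$ and
$P=y^4-h(x)$, where $h$ has eight simple roots. Then $(m_1,m_2,m_3)=(0,1,0)$ and
$\rho(e)=1$. By Lemma \ref{exist}, the divisors
\[
 (a,b)+(a,-b)\qquad\text{and}\qquad(a,b)+(a,\sqrt{-1}\,b),
\]
for general $(a,b)\in C_P$, give two families in $J_P(e)$. The forms $dx/y^3$,
$x\,dx/y^3$ and $y\,dx/y^3$ are holomorphic, so $C_P$ is not hyperelliptic. Distinct
effective divisors of degree two are therefore inequivalent, and the two families are
curves with distinct closures. So $J_P(e)$ is reducible, and Theorem \ref{main}(3)
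does not extend to all of $V_{sm}$.

A level set of excess dimension over a singular curve: take $r=6$, $d=3$,
$e=(-2,-5,-8,-9,-12,-15)$ and the irreducible polynomial $P=y^6-x^2(x-1)$. Then
$\rho(e)=2$. For a polynomial $c(y)$ of degree at most $2$, put $u=y^3+xc(y)$. Since
$P\equiv u\,(y^3-xc(y))$ modulo $x^2$, the ideal $I_c=(x^2,u)$ of $\C[x,y]/(P)$ has
the $\C[x]$-basis
\[
 x^2,\quad x^2y,\quad x^2y^2,\quad u,\quad yu,\quad y^2u .
\]
With $\deg x=1$ and $\deg y=3$, these elements have degrees $-e_1,\dots,-e_6$, and
their leading terms involve distinct powers of $y$. So multiplication by $y$ is
given by a matrix $A_c\in M_P$. An automorphism of $E$ which conjugates $A_c$ to
$A_{\tilde c}$ gives an isomorphism between $I_c$ and $I_{\tilde c}$, which must be
multiplication by a rational function. It preserves the line $\C x^2$ because
$e_1>e_2$. Hence it is a scalar, and $c=\tilde c$. We thus have a three-parameter
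family of distinct free orbits, and $\dim M_P\ge\dim G+3>N$. So Theorem
\ref{main}(1) fails on the space of all irreducible spectral curves, over which the
system of \cite{IKY} is defined.

\end{document}
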